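\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Hyp}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title{Semi-invariants of symmetric quivers of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
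\maketitle

\begin{abstract}
A symmetric quiver is a finite quiver without oriented cycles together with an involution reversing the arrows. Products of classical groups act on its spaces of orthogonal and symplectic representations. Aragona conjectured that the rings of semi-invariants are generated by the determinants $c^V$ and by Pfaffians $\pf^V$, where the almost split sequence ending at $V$ decides whether a Pfaffian is taken. We prove this for all symmetric quivers and all dimension vectors, in every characteristic other than $2$. For suitable large multiples of a sincere dimension vector we factor $c^V$ into irreducible polynomials, and so determine when it is a square. In characteristic zero we also prove that $2$ is a saturation factor for the weights of every symmetric quiver, and that no odd number has this property.
\end{abstract}

\section*{Introduction}
Symmetric quivers go back to Derksen and Weyman \cite{dw2}. They play for the orthogonal and symplectic groups the role that quivers play for the general linear groups. The semi-invariants of an ordinary quiver are spanned by determinants \cite{dw1,dz,sv}. In the symmetric case Pfaffians are needed too, and Aragona proposed a description of them through Auslander--Reiten theory \cite[Conjectures 1.2.1 and 1.2.2]{a1}. He verified it, case by case, for finite type \cite{a2} and for regular dimension vectors in tame type \cite{a3}.

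Two results were known for arbitrary type. Lopatin \cite{l}, building on \cite{lz}, gave generators which are partial linearizations of Pfaffians of block matrices. Sam \cite[Section 2]{sam} proved that the semi-invariants are spanned by the square roots of those $c^V$ which happen to be squares, and remarked that he knew no general criterion for such a root to exist. Neither result says which representations carry the Pfaffians.

Let $(Q,\sigma)$ be a symmetric quiver without oriented cycles, over an algebraically closed field $\Bbbk$ of characteristic different from $2$. We write $SpRep(Q,\beta)$ and $ORep(Q,\beta)$ for the spaces of symplectic and orthogonal representations of dimension $\beta$, and $SpSI(Q,\beta)$ and $OSI(Q,\beta)$ for their rings of semi-invariants. A representation $V$ of $Q$ with $\langle\udim V,\beta\rangle=0$ defines a determinantal semi-invariant $c^V$. Let $\tau$ be the Auslander--Reiten translation and $\nabla$ the duality induced by $\sigma$. An indecomposable $V$ has property \textit{(Op)} if $\tau V\cong\nabla V$ and the middle term of the almost split sequence
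$$0\longrightarrow\nabla V\longrightarrow Z\longrightarrow V\longrightarrow 0$$
admits an orthogonal structure. It has property \textit{(Spp)} if the same holds with a symplectic structure. (We use $\tau$, as in \cite{a1}; in \cite{a3} the Coxeter functor is written in its place.) The first two theorems are Aragona's conjectures.

\begin{teo}\label{t1}
For every symmetric quiver and every symplectic dimension vector $\beta$, the algebra $SpSI(Q,\beta)$ is generated by
\begin{itemize}
\item[(i)] the determinants $c^V$, for $V$ indecomposable with $\langle\udim V,\beta\rangle=0$;
\item[(ii)] the Pfaffians $\pf^V=\sqrt{c^V}$, for $V$ with property (Op).
\end{itemize}
\end{teo}

\begin{teo}\label{t2}
For every symmetric quiver and every orthogonal dimension vector $\beta$, the algebra $OSI(Q,\beta)$ is generated by
\begin{itemize}
\item[(i)] the determinants $c^V$, for $V$ indecomposable with $\langle\udim V,\beta\rangle=0$;
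\item[(ii)] the Pfaffians $\pf^V=\sqrt{c^V}$, for $V$ with property (Spp).
\end{itemize}
\end{teo}

There is a converse, which gives the criterion missing in \cite{sam} in large dimension. We say that $V$ is \emph{of Pfaffian type} if it has \textit{(Op)} in the symplectic case, or \textit{(Spp)} in the orthogonal case. Stable factors are recalled in Section 1.1.

\begin{teo}\label{t3}
Let $\beta$ be a symmetric dimension vector with no zero entry. Let $V$ satisfy $\langle\udim V,\beta\rangle=0$ and $c^V\neq0$ on $Rep(Q,\beta)$. Put $d=\dim V+\dim\tau V$, and let $N\geq 2d^2+4$ be divisible by $4$. For each $\beta$-stable factor $S$ of $V$ set $q_S=\pf^S$ if $S$ is of Pfaffian type, and $q_S=c^S$ otherwise. Then on $SpRep(Q,N\beta)$, respectively $ORep(Q,N\beta)$:
\begin{itemize}
\item[(i)] each $q_S$ is irreducible, and $q_T$ is proportional to $q_S$ if and only if $T\cong S$ or $T\cong\nabla\tau S$;
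\item[(ii)] $c^V$ is a square if and only if, for each $S$ not of Pfaffian type, the number of stable factors of $V$ isomorphic to $S$ or to $\nabla\tau S$ is even.
\end{itemize}
When the parity condition holds, $c^V$ is a square for every symplectic, respectively orthogonal, multiple of $\beta$.
\end{teo}

Some restriction on $N$ is unavoidable (Example \ref{small}). Part (i) is a counterpart, for quivers with involution, of the eventual irreducibility theorem of Helton, Klep and Vol\v{c}i\v{c} for linear pencils \cite{hkv}.

For ordinary quivers, Derksen and Weyman \cite{dw1} also showed that the weights form a saturated semigroup. Our last theorem is the symmetric version.

\begin{teo}\label{t4}
Assume $\operatorname{char}\Bbbk=0$. Let $(Q,\sigma)$ be any symmetric quiver, and let $\chi$ be a character of the group of graded isometries acting on $SpRep(Q,\beta)$ or $ORep(Q,\beta)$. If $\chi^N$ is the weight of a nonzero semi-invariant for some $N\geq1$, then so is $\chi^2$. The exponent $2$ cannot be replaced by any odd number, even for $\chi$ in the group generated by the weights.
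\end{teo}

The factor $2$ was known for tensor products of representations of the special orthogonal and symplectic groups \cite{bk,sam}; Sam's proof goes through particular symmetric quivers with relations. The factor $1$ has since been obtained, under the necessary congruences, for Newell--Littlewood numbers \cite{min} and for even spin groups \cite{oai}. Theorem \ref{t4} does not decide which odd powers of $\chi$ are weights, and we leave this open. Already for $\beta=(1,\dots,1)$ the question contains the perfect $b$-matching problem for graphs.

The proofs use neither reflection functors nor generic decompositions. Their common starting point, for Theorems \ref{t1}--\ref{t3}, is that an indecomposable $V$ with $\tau V\cong\nabla V$ has a symmetric or skew-symmetric minimal resolution, and that the sign is the sign of the form on $Z$. For Theorem \ref{t4} we turn the existence of a semi-invariant into equations for Hermitian matrices and find a solution with half-integral eigenvalues.

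Section 1 fixes notation and states the known results we need. Section 2 relates symmetric resolutions to semi-invariants and to almost split sequences. Section 3 contains the proofs of the four theorems.

\section{Preliminary results}
We write $f\doteq g$ when two polynomials agree up to a nonzero scalar. All representations are finite dimensional.

\subsection{Representations of quivers}
Let $Q=(Q_0,Q_1)$ be a finite quiver without oriented cycles. An arrow $a$ goes from $ta$ to $ha$. Representations are left modules over the path algebra $A$, in which $a=e_{ha}ae_{ta}$. The Euler form is
$$\langle\alpha,\beta\rangle=\sum_{x\in Q_0}\alpha(x)\beta(x)-\sum_{a\in Q_1}\alpha(ta)\beta(ha),$$
and $\langle\udim V,\udim W\rangle=\dim\Hom(V,W)-\dim\Ext^1(V,W)$. For Auslander--Reiten theory we refer to \cite{ass}.

For a list $\bx=(x_1,\dots,x_m)$ of vertices put $P(\bx)=\bigoplus_jAe_{x_j}$ and $W(\bx)=\bigoplus_jW(x_j)$. A \emph{matrix of type} $(\by,\bx)$ is a matrix $\Phi=(\phi_{ij})$ with $\phi_{ij}\in e_{y_i}Ae_{x_j}$. Right multiplication by $\Phi$ is a map $P(\by)\to P(\bx)$, and left multiplication is a map $W(\Phi):W(\bx)\to W(\by)$.

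We call $\Phi$ a \emph{resolution} of $V$ if $P(\by)\to P(\bx)$ is injective with cokernel $V$. Let $v\in V(\bx)$ be the corresponding column of generators. Then
\begin{equation}\label{homext}
\Hom(V,W)=\ker W(\Phi),\qquad \Ext^1(V,W)=\coker W(\Phi).
\end{equation}
Here a morphism $f$ corresponds to $fv$. An extension with middle term $Z$ corresponds to the class of $Z(\Phi)\tilde v$, where $\tilde v\in Z(\bx)$ is any lift of $v$.

If $\langle\udim V,\beta\rangle=0$, then $c^V(W)=\det W(\Phi)$ is a semi-invariant on $Rep(Q,\beta)$, independent of the resolution up to a nonzero scalar \cite{s1}. The canonical resolution gives the determinant of
\begin{equation}\label{can}
\begin{split}
\bigoplus_{x}\Hom_\Bbbk(V(x),W(x))&\longrightarrow\bigoplus_a\Hom_\Bbbk(V(ta),W(ha)),\\
(f_x)&\longmapsto(W(a)f_{ta}-f_{ha}V(a)).
\end{split}
\end{equation}
We have $c^V(W)=0$ exactly when $\Hom(V,W)\neq0$. If $V'\subset V$ also satisfies $\langle\udim V',\beta\rangle=0$, then $c^V\doteq c^{V'}c^{V/V'}$ \cite[Lemma 1]{dw1}.

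A representation $V$ is \emph{$\beta$-semistable} if $\langle\udim V,\beta\rangle=0$ and $\langle\udim I,\beta\rangle\leq0$ for every quotient $I$ of $V$. It is \emph{$\beta$-stable} if moreover $V\neq0$ and the inequality is strict for all nonzero proper quotients. The semistable representations form an abelian subcategory whose simple objects are the stable ones \cite{king}. The composition factors of $V$ in this subcategory are its \emph{stable factors}.

If $c^V(W)\neq0$, then $\Hom(I,W)=0$ for every quotient $I$ of $V$. Hence $V$ is semistable, and
\begin{equation}\label{jh}
c^V\doteq\prod_S c^S,
\end{equation}
where $S$ runs over the stable factors of $V$, with multiplicity.

\subsection{Symmetric quivers}
\begin{definition}
A symmetric quiver is a quiver $Q$ with involutions $\sigma$ of $Q_0$ and $Q_1$ such that $t\sigma(a)=\sigma(ha)$ for all $a$, and $\sigma(a)=a$ whenever $ha=\sigma(ta)$.
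\end{definition}
Let $Q_i^\sigma$ be the set of fixed points in $Q_i$, and let $Q_i^+$ contain one element from each remaining orbit. The rules $e_x^*=e_{\sigma(x)}$ and $a^*=-\sigma(a)$ define an anti-involution of $A$. The module $\nabla W$ is the dual space of $W$, with $(p\varphi)(w)=\varphi(p^*w)$ for $p\in A$. A dimension vector $\beta$ is \emph{symmetric} if $\beta\circ\sigma=\beta$. For such $\beta$, dual bases make $\nabla$ a linear involution of $Rep(Q,\beta)$.

\begin{definition}
Let $\e=\pm1$. An \emph{$\e$-representation} is a representation $W$ with a nondegenerate bilinear form $[\,,]$ such that
$$[w,w']=\e[w',w],\qquad [pw,w']=[w,p^*w']\quad(p\in A).$$
It is \emph{orthogonal} if $\e=1$ and \emph{symplectic} if $\e=-1$.
\end{definition}
The orthogonal dimension vectors are the symmetric ones. The symplectic dimension vectors are those which are also even on $Q_0^\sigma$.

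Fix a $Q_0$-graded space $U$ of dimension $\beta$, with a nondegenerate $\e$-symmetric form that pairs $U(x)$ only with $U(\sigma x)$. The $\e$-representations on $U$ form a linear subspace $R^\e(Q,\beta)$ of $Rep(Q,\beta)$. This is $ORep(Q,\beta)$ or $SpRep(Q,\beta)$. The group of graded isometries is
$$G=\prod_{x\in Q_0^+}GL(U(x))\times\prod_{x\in Q_0^\sigma}G_x,$$
where $G_x$ is $O(U(x))$ for $\e=1$ and $Sp(U(x))$ for $\e=-1$. The ring $SI^\e(Q,\beta)$, that is $OSI(Q,\beta)$ or $SpSI(Q,\beta)$, consists of the polynomials on $R^\e(Q,\beta)$ fixed by all $g\in G$ with $\det g_x=1$ for every $x$. A polynomial $f$ has \emph{weight} $\chi$ if $g\cdot f=\chi(g)f$ for all $g\in G$.

If $\Phi$ has type $(\by,\bx)$, then $\Phi^*=(\phi_{ji}^*)$ has type $(\sigma\bx,\sigma\by)$, and
\begin{equation}\label{transp}
(\nabla W)(\Phi)=W(\Phi^*)^t.
\end{equation}
For $V$ without projective summands put $V^\vee=\nabla\tau V$. This is the Auslander--Bridger transpose $\Ext^1(V,A)$, made into a left module by $*$. Thus $V\mapsto V^\vee$ is an involutive duality on modules without projective summands, and it preserves short exact sequences of such modules. If $\Phi$ is a minimal resolution of $V$, then $\Phi^*$ is a minimal resolution of $V^\vee$. For symmetric $\beta$ it follows that $\langle\udim V^\vee,\beta\rangle=-\langle\udim V,\beta\rangle$. When this number is zero, (\ref{transp}) gives
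\begin{equation}\label{dual}
c^{V^\vee}\doteq c^V\circ\nabla\ \text{ on }Rep(Q,\beta),\qquad c^{V^\vee}\doteq c^V\ \text{ on }R^\e(Q,\beta).
\end{equation}

\subsection{Invariant theory and Schur modules}
The next two results are used only for Theorem \ref{t4}. We write $\mathbb S_\lambda$ for the Schur functor of a partition $\lambda$.

\begin{theorem}[{\cite[Chapters 9 and 11]{p}}]\label{cauchy}
In characteristic zero:
\begin{itemize}
\item[(i)] $Sym(E\otimes F)=\bigoplus_\lambda \mathbb S_\lambda E\otimes \mathbb S_\lambda F$;
\item[(ii)] $Sym(S^2E)$ is the sum of the $\mathbb S_\lambda E$ with even rows, and $Sym(\bigwedge^2E)$ is the sum of those with even columns;
\item[(iii)] a nonzero $\mathbb S_\lambda E$ has a nonzero $O(E)$-invariant if and only if $\lambda$ has even rows, and a nonzero $Sp(E)$-invariant if and only if $\lambda$ has even columns.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{kl,kt}; see also \cite{dw1,f}]\label{horn}
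The tensor product of the irreducible rational representations of $GL_n(\mathbb C)$ with highest weights $\lambda^1,\dots,\lambda^r\in\mathbb Z^n$ has a nonzero invariant if and only if there are Hermitian $n\times n$ matrices with spectra $\lambda^1,\dots,\lambda^r$ and sum zero.
\end{theorem}

These multiplicities are the same over every algebraically closed field of characteristic zero.

\section{Symmetric resolutions and semi-invariants of symmetric quivers}
\subsection{Pfaffians of matrices over the path algebra}
For $\Phi$ of type $(\sigma\bx,\bx)$ and an $\e$-representation $W$, define a bilinear form on $W(\bx)$ by
$$B^\Phi_W(u,u')=\sum_{i,j}[u_i,\phi_{ij}u'_j].$$
Then $B^{\Phi^*}_W(u,u')=\e B^\Phi_W(u',u)$. For $\eta=\pm1$ we call $\Phi$ \emph{$\eta$-symmetric} if $\Phi^*=\eta\Phi$. In that case $B_W^\Phi$ is symmetric for $\eta=\e$ and skew-symmetric for $\eta=-\e$.

For $\eta=-\e$, let $\pf^\Phi(W)$ be the Pfaffian of $B^\Phi_W$ in a fixed basis of $U(\bx)$, taken to be zero in odd dimension. Since $B^\Phi_{gW}(gu,gu')=B_W^\Phi(u,u')$ for $g\in G$, we have
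\begin{equation}\label{sq}
\pf^\Phi\in SI^\e(Q,\beta),\qquad \pf^\Phi(W)^2\doteq\det W(\Phi).
\end{equation}

The following is a reformulation of Lopatin's theorem. In characteristic zero we include a direct proof, along the lines of \cite{sv}.

\begin{proposition}\label{span}
The space $SI^\e(Q,\beta)$ is spanned by the $\pf^\Phi$ with $\Phi^*=-\e\Phi$.
\end{proposition}
\begin{proof}
Let $\Psi_1,\dots,\Psi_r$ be matrices of a common type $(\sigma\bx,\bx)$, each with a single nonzero entry, which is a path. Put $\Phi_l=\Psi_l-\e\Psi_l^*$. Then $\Phi_l^*=-\e\Phi_l$, and $B_W^{\Phi_l}$ is $B_W^{\Psi_l}$ minus its transpose. Consider
\begin{equation}\label{coef}
\pf^{z_1\Phi_1+\dots+z_r\Phi_r}
\end{equation}
as a polynomial in $z_1,\dots,z_r$. As $\Bbbk$ is infinite, its coefficients are linear combinations of its values. Also $\pf^{\Phi\oplus\Phi'}\doteq\pf^\Phi\pf^{\Phi'}$. So it suffices to show that the coefficients of the polynomials (\ref{coef}) generate the algebra.

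Suppose first that $\operatorname{char}\Bbbk=0$. For a path $p$, regard $W(p)$ as the bilinear form $[u,pu']$ on $U(\sigma(hp))\times U(tp)$. Replacing $p$ by $\sigma(p)$ transposes this form, up to sign. We apply polarization, complete reducibility and the first fundamental theorems for $SL$, $SO$ and $Sp$ \cite{p}. They show that the semi-invariants are spanned by complete contractions of tensor products of the forms $W(a)$. A contraction uses pairings $U(x)^*\otimes U(\sigma x)^*\to\Bbbk$ and determinants $(U(x)^*)^{\otimes\beta(x)}\to\Bbbk$.

Each pairing concatenates two paths, up to sign and $\sigma$. No chain of pairings closes up, because $Q$ has no oriented cycles. After all pairings we are left with the forms of some paths $p_1,\dots,p_r$. Their $2r$ arguments are distributed among determinants, at vertices $x_1,\dots,x_m$ say. If the arguments of $p_l$ go to the determinants numbered $i$ and $j$, let $\Psi_l$ have the entry $p_l$ in position $(i,j)$. Up to sign, the contraction is
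$$B^{\Phi_1}_W\wedge\dots\wedge B_W^{\Phi_r}\in\textstyle\bigwedge^{2r}U(\bx)^*\cong\Bbbk,$$
which is the coefficient of $z_1\cdots z_r$ in (\ref{coef}).

In any characteristic other than $2$, apply \cite[Theorem 1 and Lemma 1]{l} to the mixed quiver setting with vertices $Q_0$, arrows $Q_1^+\cup Q_1^\sigma$ and groups $SL$, $SO$, $Sp$. Its double is $Q$. The cited results give two families of generators. The first consists of the coefficients of characteristic polynomials of closed paths in the double, and is empty here. The second consists of the coefficients of $\pf(Y-Y^t)$, where $Y=\sum z_lY_l$ and each $Y_l$ is, up to sign, the block matrix of a form $B_W^{\Psi_l}$. These are coefficients of (\ref{coef}).
\end{proof}

Matrices over $A$ form a Krull--Schmidt category, namely the category of maps between projective modules. A morphism $\Phi\to\Psi$ is a pair of matrices $(K,L)$ with $\Phi L=K\Psi$. The indecomposable objects are the minimal resolutions of the indecomposable nonprojective modules, and the \emph{trivial} objects
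$$Ae_x\stackrel{1}{\longrightarrow}Ae_x,\qquad 0\longrightarrow Ae_x,\qquad Ae_x\longrightarrow0.$$
The rules $\Phi\mapsto\Phi^*$ and $(K,L)^*=(L^*,K^*)$ define an involutive duality. The next lemma applies to it a standard argument about forms in additive categories \cite{qss}.

\begin{lemma}\label{ks}
Let $\Psi$ be an indecomposable matrix.
\begin{itemize}
\item[(i)] If $\Psi\cong\Psi^*$, then $\Psi$ is isomorphic to an $\eta$-symmetric matrix for some $\eta$.
\item[(ii)] If $\Psi$ is $(-\eta)$-symmetric, then its multiplicity in any $\eta$-symmetric matrix $\Phi$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\theta:\Psi\to\Psi^*$ be an isomorphism. The ring $\End\Psi$ is local and $2\theta=(\theta+\theta^*)+(\theta-\theta^*)$, so one of these two terms is an isomorphism. We may therefore assume $\theta^*=\eta\theta$, that is $\theta=(\eta L^*,L)$. Then $\Psi L\cong\Psi$ and $\Psi L=\eta L^*\Psi^*=\eta(\Psi L)^*$.

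(ii) The pair $\theta=(\eta,1)$ is an isomorphism $\Phi\to\Phi^*$ with $\theta^*=\eta\theta$. In the same way there is an isomorphism $\theta_0:\Psi\to\Psi^*$ with $\theta_0^*=-\eta\theta_0$. Write $\Phi\cong\Psi^n\oplus\Phi'$, where $\Phi'$ has no summand isomorphic to $\Psi$, and transport $\theta$ to this sum. Its component $\Psi^n\to(\Psi^*)^n$ is an isomorphism. Modulo non-isomorphisms this component has the form $(s_{ij}\theta_0)$, with $(s_{ij})\in GL_n(\Bbbk)$. The relation $\theta^*=\eta\theta$ gives $s_{ji}=-s_{ij}$. Hence $n$ is even.
\end{proof}

\subsection{Almost split sequences}
Let $X$ be a representation. A \emph{cocycle} on $X$ is a family $\xi$ of bilinear forms $\xi_a$ on $X(ta)\times X(\sigma(ha))$, for $a\in Q_1$. Let $X_\xi$ be the graded space $X\oplus\nabla X$ with the action
$$a(w,\varphi)=(aw,\ a\varphi+\xi_a(w,\cdot)).$$
This gives an extension $0\to\nabla X\to X_\xi\to X\to0$, and every extension with these end terms arises in this way. Put
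$$\bar\xi_a(w,w')=-\xi_{\sigma(a)}(w',w),\qquad [(w,\varphi),(w',\varphi')]=\varphi'(w)+\e\varphi(w').$$
For $z=(w,\varphi)\in X_\xi(ta)$ and $z'=(w',\varphi')\in X_{\xi'}(\sigma(ha))$ one finds
$$[az,z']-[z,a^*z']=\e\xi_a(w,w')-\bar\xi'_a(w,w').$$
This has two consequences. First, the form makes $X_\xi$ an $\e$-representation exactly when $\bar\xi=\e\xi$. Second, taking $\e=1$, the extension $X_{\bar\xi}$ is the image of the extension $X_\xi$ under $\nabla$. So $\xi\mapsto\bar\xi$ induces a linear involution of $\Ext^1(X,\nabla X)$ which preserves almost split sequences.

Now let $V$ be indecomposable with $\tau V\cong\nabla V$. Equivalently, $V$ is nonprojective and $V\cong V^\vee$. By Lemma \ref{ks}(i), $V$ has an $\eta$-symmetric minimal resolution $\Phi$. Let $v\in V(\bx)$ be its column of generators, and put $\tilde v=(v,0)$.

\begin{lemma}\label{key}
The almost split sequence ending at $V$ is represented by a cocycle $\xi$ such that $\bar\xi=\eta\xi$ and $B^\Phi_{V_\xi}(\tilde v,\tilde v)\neq0$. The sign $\eta$ depends only on $V$.
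\end{lemma}
\begin{proof}
By (\ref{homext}), (\ref{transp}) and $\Phi^*=\eta\Phi$,
$$\Ext^1(V,\nabla V)=\coker V(\Phi^*)^t=(\ker V(\Phi))^*=(\End V)^*.$$
The class of a cocycle $\xi$ corresponds to the functional
$$\ell_\xi(u)=[(uv,0),V_\xi(\Phi)\tilde v],\qquad u\in\End V,$$
where the form is summed over the entries of the two columns. The pushout along $\nabla u$ replaces $\ell_\xi$ by $u'\mapsto\ell_\xi(uu')$.

Suppose that $\xi$ is almost split. Its pushout along any non-invertible endomorphism splits, so $\ell_\xi$ vanishes on the radical of $\End V$. The radical has codimension one. Therefore $\ell_\xi(1)\neq0$, and all almost split classes lie on one line.

The involution preserves this line and acts on it by a sign $\e'$, which depends only on $V$. Replacing $\xi$ by $(\xi+\e'\bar\xi)/2$, we may assume $\bar\xi=\e'\xi$. Then $V_\xi$ is an $\e'$-representation, and $B^\Phi_{V_\xi}(\tilde v,\tilde v)=\ell_\xi(1)\neq0$. So $B^\Phi_{V_\xi}$ is not skew-symmetric, which forces $\eta=\e'$.
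\end{proof}

We denote this sign by $\eta(V)$.

\begin{proposition}\label{op}
Let $V$ be indecomposable with $\tau V\cong\nabla V$. Then $V$ has (Op) if and only if $\eta(V)=1$, and it has (Spp) if and only if $\eta(V)=-1$.
\end{proposition}
\begin{proof}
By Lemma \ref{key}, the middle term $Z$ is an $\eta(V)$-representation. In particular $\nabla Z\cong Z$. It remains to show that $Z$ cannot carry forms of both signs.

We first find an indecomposable summand $Y$ of $Z$, of multiplicity one, with $\nabla Y\cong Y$. The connected component of $Q$ supporting $V$ is stable under $\sigma$, so we may assume that $Q$ is connected.

Suppose that $Q$ is not Dynkin. Then $V$ is regular, since $\nabla$ exchanges preprojectives and preinjectives. Its Auslander--Reiten component is a stable tube or has the form $\mathbb ZA_\infty$ \cite{dr,r}. If $V$ has quasi-length $l$, then $Z$ is the sum of an indecomposable $Y$ of quasi-length $l+1$ and, when $l>1$, one of quasi-length $l-1$. The duality preserves quasi-length, so $\nabla Y\cong Y$.

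Suppose that $Q$ is Dynkin. The involution cannot fix two adjacent vertices, so $Q$ has type $A_n$ and $\sigma$ reverses the diagram. In type $A_n$ the $\tau$-orbit of the projective at $x$ contains the injective at the opposite vertex $\sigma(x)$, and this injective is $\nabla(Ae_x)$. Thus $\nabla$ preserves every $\tau$-orbit. The indecomposable summands of $Z$ lie in distinct $\tau$-orbits, so any of them can be taken as $Y$.

A form on $Z$ is an isomorphism $Z\to\nabla Z$. By multiplicity one, its component $Y\to\nabla Y$ is an isomorphism. If $Z$ carried forms of both signs, then $Y$ would carry nondegenerate invariant forms $b_+$ and $b_-$ of both signs. Write $b_-(y,y')=b_+(uy,y')$. Then $u$ is an automorphism of $Y$ whose adjoint for $b_+$ is $-u$. Since $Y$ is indecomposable, $u$ has a single eigenvalue $c\neq0$. An operator and its adjoint have the same eigenvalues, so $c=-c$, a contradiction.
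\end{proof}

\begin{definition}
By Proposition \ref{op}, $V$ is of Pfaffian type for $R^\e(Q,\beta)$ exactly when $\eta(V)=-\e$. We then set $\pf^V=\pf^\Phi$, where $\Phi$ is a $(-\e)$-symmetric minimal resolution of $V$.
\end{definition}
The condition $\langle\udim V,\beta\rangle=0$ holds automatically here, since $V\cong V^\vee$. By (\ref{sq}) we have $(\pf^V)^2\doteq c^V$, so $\pf^V$ is well defined up to a nonzero scalar.

\section{Semi-invariants of symmetric quivers of arbitrary type}
\subsection{Generators for any dimension vector}
\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Proposition \ref{span} it is enough to consider a nonzero $\pf^\Phi$ with $\Phi^*=-\e\Phi$. For some $W$ the map $W(\Phi)$ is invertible. Hence so is $W(\Psi)$ for every indecomposable summand $\Psi$ of $\Phi$.

A trivial summand contributes a nonzero constant to $\det W(\Phi)$. Any other summand is the minimal resolution of an indecomposable nonprojective $V$ with $\langle\udim V,\beta\rangle=0$. Let $n_V$ be its multiplicity. Then
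$$(\pf^\Phi)^2\doteq\prod_V(c^V)^{n_V}.$$
Since $\Phi\cong\Phi^*$, we have $n_V=n_{V^\vee}$. If $V\cong V^\vee$ and $\eta(V)=\e$, then $n_V$ is even by Lemma \ref{ks}(ii). Using (\ref{dual}) and taking square roots in the polynomial ring, we obtain
$$\pf^\Phi\doteq\prod_{\substack{\{V,V^\vee\}\\ V\not\cong V^\vee}}(c^V)^{n_V}\prod_{\eta(V)=\e}(c^V)^{n_V/2}\prod_{\eta(V)=-\e}(\pf^V)^{n_V}.$$
By Proposition \ref{op}, this is a monomial in the stated generators.
\end{proof}

\subsection{Factorization for dimension vector $N\beta$}
Let $\beta$, $V$, $d$ and $N$ be as in Theorem \ref{t3}. Put $n=N/2$ and $\gamma=n\beta$. Thus $n$ is even and $n\geq d^2+2$.

Since $\beta$ has no zero entry, a semistable representation has no projective summand. Let $S$ be a stable factor of $V$. By (\ref{jh}) and (\ref{dual}), $c^S$ and $c^{S^\vee}$ are nonzero on $Rep(Q,\beta)$, so $S^\vee$ is semistable. It is stable, because a nontrivial filtration of $S^\vee$ with semistable quotients would dualize to one contradicting the stability of $S$.

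Let $\mathcal S$ be the set of isomorphism classes of the stable factors $S$ and of their duals $S^\vee$. The dimensions of its members add up to at most $d$. We begin with the underlying quiver, using a dimension count in the manner of Schofield \cite{s2}.

\begin{lemma}\label{ord}
For $S\in\mathcal S$, the polynomial $c^S$ is irreducible on $Rep(Q,\gamma)$. At a general point $X$ of its zero set $D_S$, the differential of $c^S$ is nonzero and $\Hom(S,X)$ is spanned by an injective map. Distinct members of $\mathcal S$ have distinct zero sets.
\end{lemma}
\begin{proof}
Let $r=\dim Rep(Q,\gamma)$. Let $M$ be either $S$ or $S\oplus T$, for distinct $S,T\in\mathcal S$. Fix a subrepresentation $M'\subset M$ and put $I=M/M'$. Consider the pairs $(X,f)$ with $X\in Rep(Q,\gamma)$ and $f:M\to X$ a morphism with kernel $M'$. To give such a pair, one chooses an injective graded linear map $I\to\Bbbk^\gamma$; then $X(a)$ is prescribed on the image of $I(ta)$ and is otherwise free. So the pairs form a nonempty irreducible variety of dimension
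$$r+n\langle\udim I,\beta\rangle.$$
The subrepresentations $M'$ form finitely many varieties of dimension at most $d^2$. Hence there is a closed set $\Omega$, of codimension at least $n-d^2\geq2$, with the following property. For $X\notin\Omega$, the image $I$ of every morphism $M\to X$ satisfies $\langle\udim I,\beta\rangle=0$.

Take $M=S$. The polynomial $c^S$ is nonzero on $Rep(Q,\gamma)$, as one sees on direct sums. It vanishes at every $X$ containing $S$, so $D_S$ is a nonempty hypersurface. For $X\notin\Omega$, stability shows that every nonzero morphism $S\to X$ is injective. Therefore $D_S$ is the closure of the image of the irreducible $r$-dimensional variety of pairs with $f$ injective. So $D_S$ is irreducible. The general fibre has dimension one and is open in $\Hom(S,X)$, so this space is spanned by an injective $f$.

At such a point the map (\ref{can}) has corank one. The derivative of its determinant in a direction $\zeta\in Rep(Q,\gamma)$ is a nonzero multiple of the class of $(\zeta(a)f_{ta})_a$ in the cokernel. Since $f$ is injective, $(\zeta(a)f_{ta})_a$ takes every value in the target of (\ref{can}). So the differential is nonzero, and $c^S$ is irreducible.

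Suppose finally that $D_S=D_T$, and take $M=S\oplus T$. A general point $X$ of this hypersurface lies outside $\Omega$ and receives a morphism from $M$ which is nonzero on both summands. The kernel is semistable, so it is one of $0$, $S$, $T$, $M$, and hence it is $0$. Thus the $r$-dimensional variety of pairs with $f$ injective dominates a hypersurface. Its nonempty fibres have dimension at least two, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The zero cocycle gives a linear map
$$\Hyp:Rep(Q,\gamma)\longrightarrow R^\e(Q,N\beta),\qquad \Hyp(X)=X\oplus\nabla X.$$
By (\ref{dual}),
\begin{equation}\label{hyp}
c^S\circ\Hyp\doteq c^Sc^{S^\vee}.
\end{equation}

Let $p$ be a nonconstant factor of $c^S$ on $R^\e(Q,N\beta)$. Its zero set is stable under the identity component $G^0$ of $G$. Choose $\rho:Q_0\to\mathbb Z$ with $\rho(ha)>\rho(ta)$ for all $a$. Replacing $\rho$ by $\rho-\rho\circ\sigma$, we may assume $\rho\circ\sigma=-\rho$. The one-parameter subgroup $z\mapsto(z^{\rho(x)})_x$ of $G^0$ contracts every point to $0$, so $p(0)=0$. Consequently
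\begin{equation}\label{nonconst}
p\circ\Hyp\ \text{ is a nonconstant divisor of }\ c^Sc^{S^\vee}.
\end{equation}
We prove that $q_S$ is irreducible in three cases.

\smallskip\noindent\emph{Case 1: $S\not\cong S^\vee$.}
In dual bases, $(w,\varphi)\mapsto(\varphi,\e w)$ is an isometry carrying $\Hyp(X)$ to $\Hyp(\nabla X)$. Its determinant at $x$ is $(-\e)^{\gamma(x)}=1$, so it lies in $G^0$. The zero set of $p\circ\Hyp$ is therefore stable under $\nabla$. But $\nabla$ exchanges the distinct hypersurfaces $D_S$ and $D_{S^\vee}$. So $p\circ\Hyp\doteq c^Sc^{S^\vee}$ for every nonconstant factor $p$. By (\ref{hyp}), $c^S$ is irreducible on $R^\e(Q,N\beta)$.

\smallskip\noindent\emph{Case 2: $S\cong S^\vee$ and $\eta(S)=-\e$.}
By (\ref{hyp}) we have $\pf^S\circ\Hyp\doteq c^S$, which is irreducible by Lemma \ref{ord}. By (\ref{nonconst}), $\pf^S$ is irreducible.

\smallskip\noindent\emph{Case 3: $S\cong S^\vee$ and $\eta(S)=\e$.}
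Let $\Phi$ be an $\e$-symmetric minimal resolution of $S$, with column of generators $v$. Then $c^S$ is, up to a scalar, the determinant of the symmetric form $B=B^\Phi$.

The hypersurface $D_S$ is stable under $\nabla$. Choose $X\in D_S$ such that both $X$ and $\nabla X$ are general in the sense of Lemma \ref{ord}. Let $f:S\to X$ and $f':S\to\nabla X$ be the injective maps given by that lemma. At $\Hyp(X)$ the radical of $B$ has the basis $u=(fv,0)$, $u'=(0,f'v)$. By taking a Schur complement, we see that the expansion of $c^S$ at $\Hyp(X)$ has no terms of degree less than two, and that its quadratic term is a nonzero multiple of
\begin{equation}\label{cone}
\dot B(u,u)\,\dot B(u',u')-\dot B(u,u')^2.
\end{equation}
Here $\dot B$ is the derivative of $B$ in a variable direction of $R^\e(Q,N\beta)$. We claim that the three linear forms in (\ref{cone}) are independent.

Along the image of $\Hyp$ both summands remain isotropic subrepresentations, so $\dot B(u,u)=\dot B(u',u')=0$. By (\ref{hyp}) and Lemma \ref{ord}, $c^S\circ\Hyp$ vanishes to order exactly two at $X$. So $\dot B(u,u')\neq0$ in one of these directions.

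Next let $\xi^0$ be the cocycle on $S$ given by Lemma \ref{key}. Pull it back along a graded linear left inverse of $f$. This gives a cocycle $\xi$ on $X$, with $\bar\xi=\e\xi$, which restricts to $\xi^0$. Along the line $z\mapsto X_{z\xi}$ the subrepresentation $\nabla X$ does not change. So $u'$ stays in the radical, and $\dot B(u,u')=\dot B(u',u')=0$. The subrepresentation $f(S)\oplus\nabla X$ of $X_{z\xi}$ maps onto $S_{z\xi^0}$, compatibly with the forms. Hence
$$B_{X_{z\xi}}(u,u)=z\,B_{S_{\xi^0}}(\tilde v,\tilde v),$$
and $\dot B(u,u)\neq0$ by Lemma \ref{key}. Exchanging $X$ and $\nabla X$ gives a direction in which only $\dot B(u',u')$ is nonzero. This proves the claim.

So (\ref{cone}) has rank three. Suppose that $c^S=p_1p_2$ with both factors nonconstant. By (\ref{nonconst}), both factors vanish at $\Hyp(X)$. Then (\ref{cone}) is a product of two linear forms, a contradiction.

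\smallskip
The zero set of $q_S\circ\Hyp$ is $D_S\cup D_{S^\vee}$. By Lemma \ref{ord}, $q_S\doteq q_T$ therefore forces $T\cong S$ or $T\cong S^\vee$. The converse is (\ref{dual}). This proves (i).

In (\ref{jh}), a stable factor of Pfaffian type contributes $q_S^2$ and any other contributes $q_S$. So (ii) follows from unique factorization. Finally, (\ref{jh}), (\ref{dual}) and (\ref{sq}) hold for every multiple of $\beta$ for which $R^\e$ is defined. This gives the last assertion.
\end{proof}

\begin{corollary}
If $\beta$ has no zero entry, then in Theorems \ref{t1} and \ref{t2} it suffices to take $V$ $\beta$-stable.
\end{corollary}
\begin{proof}
For the nonzero generators $c^V$, use (\ref{jh}). If $\pf^V\neq0$, then $c^V$ is nonzero on $Rep(Q,\beta)$ and is a square on every $R^\e(Q,N\beta)$. So the parity condition of Theorem \ref{t3} holds. Taking square roots in (\ref{jh}) expresses $\pf^V$ as a monomial in the $q_S$.
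\end{proof}

\begin{example}\label{small}
Take four arrows $a_{11},a_{12},a_{21},a_{22}$ from $x$ to $\sigma(x)$, and $\beta=(1,1)$. Let $V$ have the resolution $(a_{ij})$. Then $V$ is stable, since $c^V$ is the irreducible $2\times2$ determinant. Also $V\not\cong V^\vee$, since transposition of $2\times2$ matrices is not of the form $Y\mapsto KYL$. By Theorem \ref{t3}, $c^V$ is irreducible on $ORep(Q,N\beta)$ for large $N$ divisible by $4$. On $ORep(Q,2\beta)$, however, the four maps are multiples of a single skew-symmetric $2\times2$ matrix, and $c^V$ is a square.
\end{example}

\subsection{Weights of semi-invariants}
We first prove a lemma about Hermitian matrices. Its data are four finite sets:
\begin{itemize}
\item \emph{nodes} $x$, each with integers $n_x\geq0$ and $w_x$;
\item \emph{ends} $e$, each placed at a node $x(e)$ and carrying a sign $s(e)=\pm1$;
\item \emph{strands} $j$;
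\item \emph{tips} $p$, each belonging to an end $e(p)$ and a strand $j(p)$, so that every strand has one or two tips.
\end{itemize}
A \emph{configuration} assigns a real number $m_j\geq0$ to each strand and a vector $u_p\in\mathbb C^{n_{x(e(p))}}$ to each tip. The vectors belonging to any one end must be orthonormal. Writing $\dagger$ for the conjugate transpose, put
$$H_e=\sum_{e(p)=e}m_{j(p)}u_pu_p^\dagger,\qquad \mu_x=\sum_{x(e)=x}s(e)H_e-w_x\,\mathrm{Id}.$$
The configuration is a \emph{solution for $w$} if $\mu_x=0$ for all $x$.

\begin{lemma}\label{half}
If there is a solution for $w$, then there is one with $2m_j\in\mathbb Z$ for all $j$, and with $m_j\in\mathbb Z$ for every strand that has one tip.
\end{lemma}

The idea of optimizing a generic linear function comes from the largest lifts of Knutson and Tao \cite{kt}. Non-orientable cycles are the obstruction to integrality also in \cite{min,oai}. The last step below is the usual half-integrality argument for fractional matchings.

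\begin{proof}
Choose positive real numbers $\kappa_j$ which are linearly independent over $\mathbb Q$. For $\Lambda>0$ consider the function
$$F_\Lambda=\sum_j\kappa_jm_j+\Lambda\sum_x\tr(\mu_x^2)$$
on all configurations. Its sublevel sets are compact, so it has a minimum. The given solution bounds this minimum independently of $\Lambda$. Hence the minimizers remain in a compact set, and their $\mu_x$ tend to $0$ as $\Lambda\to\infty$.

Fix $\Lambda$ and a minimizer. Let $e$ be an end at $x$. Applying a one-parameter unitary group to the vectors of $e$ and differentiating, we get $\tr(\mu_x(KH_e-H_eK))=0$ for all skew-Hermitian $K$. So $H_e$ commutes with $\mu_x$. For each $c>0$, the vectors $u_p$ of $e$ with $m_{j(p)}=c$ form an orthonormal basis of the $c$-eigenspace of $H_e$. Replace them by an orthonormal basis of the same space consisting of eigenvectors of $\mu_x$. This does not change $H_e$, so we still have a minimizer. We do this for all $e$ and $c$.

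Call the eigenspaces $b$ of the various $\mu_x$ \emph{blocks}, and let $\nu_b$ be the eigenvalue on $b$. Let $J=\{j\mid m_j>0\}$. The vector of every tip of a strand in $J$ now lies in a block. Define an integer matrix $C$, with rows indexed by blocks and columns by $J$, by
$$C_{bj}=\sum_{j(p)=j,\ u_p\in b}s(e(p)).$$
Differentiating $F_\Lambda$ with respect to $m_j$, for $j\in J$, gives
$$\kappa_j=-2\Lambda\sum_b\nu_bC_{bj}.$$
A rational relation among the columns of $C$ would thus give one among the $\kappa_j$. So the columns of $C$ are linearly independent. Taking the trace of $\mu_x$ on a block $b$ at $x$ gives
$$\sum_{j\in J}C_{bj}m_j=w_x\dim b+\nu_b\dim b.$$

There are finitely many possibilities for $J$, $C$ and the integers $w_x\dim b$. Let $\Lambda\to\infty$ along a sequence on which these are constant and the minimizers converge. The limit is a solution for $w$. It satisfies $m_j=0$ for $j\notin J$, and $C(m_j)_{j\in J}$ is an integer vector.

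Form the graph whose vertices are the rows of $C$ and whose edges are the columns with two nonzero entries. These entries are $\pm1$. Every other column has a single nonzero entry, equal to $\pm1$ or $\pm2$. By independence, a connected component with $q$ vertices supports at most $q$ columns. These are the edges of a spanning tree and at most one further column $j$.

Suppose that $j$ exists. Choose signs $\delta_b$ on the component so that $\sum_b\delta_bC_{bi}=0$ for every edge $i$ of the tree. The number $c=\sum_b\delta_bC_{bj}$ is nonzero, since $q$ independent columns cannot lie in a hyperplane of $\mathbb R^q$. So $|c|$ is $1$ or $2$, and it is $1$ if $j$ has one tip. The signed sum of the equations of the component gives $cm_j\in\mathbb Z$.

Whether or not $j$ exists, removing the leaves of the tree one at a time now shows that $2m_i\in\mathbb Z$ for all its edges $i$. A strand with one tip is never an edge, so the lemma follows.
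\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
For $x\in Q_0^+$, let $\chi$ restrict to $\det^{w_x}$ on $GL(U(x))$. Put $w_x=0$ for $x\in Q_0^\sigma$. Even powers of $\chi$ are trivial on the groups $G_x$. By squaring the given semi-invariant we may assume that $N$ is even.

Regard $W(a)$ as a bilinear form on $U(t\sigma(a))\times U(ta)$. When $a=\sigma(a)$, this form is symmetric for $\e=-1$ and skew-symmetric for $\e=1$. Theorem \ref{cauchy} gives
$$\Bbbk[R^\e(Q,\beta)]=\bigoplus_\lambda\ \bigotimes_{a\in Q_1}\mathbb S_{\lambda(a)}U(ta).$$
The sum is over the families of partitions with $\lambda(\sigma(a))=\lambda(a)$ such that, for $a=\sigma(a)$, the partition $\lambda(a)$ has even rows if $\e=-1$ and even columns if $\e=1$.

Let $x\in Q_0^\sigma$. By Theorem \ref{cauchy}(iii), the factor $\bigotimes_{ta=x}\mathbb S_{\lambda(a)}U(x)$ has a nonzero $G_x$-invariant exactly when its tensor product with some $\mathbb S_{\lambda(x)}U(x)^*$ has a nonzero $GL(U(x))$-invariant. Here $\lambda(x)$ must have even rows if $\e=1$ and even columns if $\e=-1$.

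Take $Q_0^+\sqcup Q_0^\sigma$ as the set of nodes, with $n_x=\beta(x)$, and $Q_1\sqcup Q_0^\sigma$ as the set of ends. An arrow $a$ is placed at $ta$ with sign $+1$ if $ta$ is a node, and at $\sigma(ta)$ with sign $-1$ otherwise. The end $x\in Q_0^\sigma$ is placed at $x$ with sign $-1$. The strands are as follows.
\begin{itemize}
\item A pair of ends $a\neq\sigma(a)$ has $\min(\beta(ta),\beta(ha))$ strands, each with one tip in $a$ and one in $\sigma(a)$.
\item A $\sigma$-fixed end $e$ whose partition must have even rows has $n_{x(e)}$ strands, each with a single tip, in $e$.
\item A $\sigma$-fixed end $e$ whose partition must have even columns has $\lfloor n_{x(e)}/2\rfloor$ strands, each with two tips in $e$.
\end{itemize}
The allowed families $(\lambda(e))_e$ with nonzero Schur modules are exactly the spectra of the families $(H_e)_e$ for which
\begin{equation}\label{int}
m_j\in\mathbb Z\ \text{ for all }j,\qquad m_j\in2\mathbb Z\ \text{ if $j$ has one tip}.
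\end{equation}
Apply Theorem \ref{horn} at each node. It follows that, for even $k$, the character $\chi^k$ is a weight if and only if there is a solution for $kw$ satisfying (\ref{int}).

By hypothesis there is a solution for $Nw$. Dividing the $m_j$ by $N$ gives a solution for $w$. Replace it by the one provided by Lemma \ref{half}, and double the $m_j$. The result is a solution for $2w$ satisfying (\ref{int}). Hence $\chi^2$ is a weight.

It remains to exclude odd exponents. Let $r$ be odd. Take vertices $i$ and $\sigma(i)$ for $0\leq i\leq r$, and $\beta=(1,\dots,1)$. Take arrows $a_i:0\to\sigma(i)$ and $\sigma(a_i):i\to\sigma(0)$ for $1\leq i\leq r$, and fixed arrows $b_i:i\to\sigma(i)$ for $0\leq i\leq r$. Then $SpSI(Q,\beta)$ is the polynomial ring in the $a_i$ and $b_i$. Their weights are $\chi_0\chi_i$ and $\chi_i^2$, where $\chi_i$ is the standard character at the vertex $i$.

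The character $\chi=\chi_0\cdots\chi_r$ is the weight of $a_1\cdots a_r/b_0^{(r-1)/2}$, so it lies in the group generated by the weights. Its square is the weight of $b_0\cdots b_r$. For odd $k$, a monomial of weight $\chi^k$ must contain every $a_i$, and the exponent of $\chi_0$ then forces $k\geq r$. Since $r$ is arbitrary, no odd exponent works for all quivers.

For the orthogonal case, replace each $b_i$ by a path $i\to o_i\to\sigma(i)$ through a fixed vertex $o_i$ of dimension one, and take $\chi$ trivial on the groups $O(1)$. The coordinate of $i\to o_i$ can then occur only with even exponent, and its square plays the role of $b_i$.
\end{proof}

\end{document}
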